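\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title{A One-Card Spectral Gap for Shuffles of Piles on a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract} When the cards on the vertices of a weighted graph are exchanged along its edges, the whole deck has the same spectral gap as a single card. This was conjectured by Aldous and proved by Caputo, Liggett, and Richthammer. Caputo conjectured that the same holds when the hyperedges of a weighted hypergraph are shuffled uniformly. We prove his conjecture for every uniform blow-up of every weighted graph: each vertex holds a pile of $t$ cards, and each edge shuffles its two piles together. Any number of the piles may also be single cards. The proof gives an octopus inequality for piles, and it determines the spectral gap of the two-row Gibbs sampler on contingency tables with equal row sums for an arbitrary choice of rates. The conjecture for general hypergraphs remains open.

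\section{Introduction}

Place a distinct card on each vertex of a graph on $n$ vertices, and exchange the cards at $x$ and $y$ at rate $a_{xy}$. This random walk on the symmetric group $\SG_n$ is called the interchange process, and its Laplacian is the element
\[\sum_{\{x,y\}}a_{xy}\bigl(1-(x\,y)\bigr)\]
of the group algebra. A single card performs a random walk on the graph, so the spectral gap of the deck is at most that of one card. Aldous conjectured that the two gaps are equal. Caputo, Liggett, and Richthammer \cite{CLR} proved this by removing one vertex at a time with the help of their octopus inequality.

More generally, one can assign a rate $w_A\geq0$ to each set $A$ of positions and shuffle the cards in $A$ uniformly at that rate. The Laplacian of this block shuffle is
\[\sum_A w_A(1-s_A),\qquad s_A=\frac{1}{|A|!}\sum_{\sigma\in\SG_A}\sigma.\]
Caputo conjectured that its spectral gap is again that of one card (see \cite{Cesi} and \cite[Conjecture 1.7]{BC}), and in \cite{Legacy} he asked for a larger inequality of octopus type. The following table lists some of the cases that have been settled.

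\begin{center}
\begin{tabular}{l|l}
Complete graphs & Diaconis and Shahshahani \cite{DS}\\
Weighted trees & Handjani and Jungreis \cite{HJ}\\
All weighted graphs & Caputo, Liggett, and Richthammer \cite{CLR}\\
Rates depending only on $|A|$ & Bristiel and Caputo \cite{BC}
\end{tabular}
\end{center}

The work closest to ours is that of Alon, Kozma, and Puder \cite{AKP}. They extend the octopus inequality to certain families of sets and obtain the conjecture for hypergraphs with a special pattern of intersections, including tree-like ones. In a parallel direction, Caputo, Quattropani, and Sau \cite{CQS} study dynamics that redistribute a continuous quantity within each block. They show that two particles always determine the gap of those dynamics, although one particle need not, and they record that the conjecture for block shuffles is still open.

This paper concerns the discrete counterpart of their model on graphs. Each vertex of a weighted graph holds a pile of $t$ cards. At rate $w_{xy}$, the piles at $x$ and $y$ are put together, shuffled uniformly, and dealt back. This is the block shuffle of a blow-up of the graph, and the case $t=1$ is Aldous' conjecture. For larger $t$, bounding each shuffle below by the transpositions it contains loses a factor of order $t$. There is also little room to lose anything, since on a complete graph two cards produce an eigenvalue within a factor $1+O(1/t)$ of the one-card gap (Example \ref{ex:tight}). For every $t$ and every weighted graph, we
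\begin{enumerate}
    \item[(a)] prove an octopus inequality which removes an entire pile,
    \item[(b)] prove that the spectral gap of the deck equals that of one card, also when any number of the piles are single cards, and
    \item[(c)] deduce the exact spectral gap of the two-row Gibbs sampler for the Fisher--Yates distribution on contingency tables with equal row sums.
\end{enumerate}
This falls short of Caputo's conjecture in general. In particular, we do not treat piles of arbitrary unequal sizes.

Section \ref{sec:prelim} sets up notation and states the results that we quote. In Section \ref{sec:average}, we average over the Young subgroup of the piles, which turns a shuffle of two piles into a mixture of transpositions of packets. Section \ref{sec:octopus} derives the octopus inequality from this. The inequality accounts for all irreducible representations except $S^{(n-j,j)}$ with $j\leq t$. We treat $j=2,3$ in Section \ref{sec:few} and $j\geq4$ in Section \ref{sec:many}. The main result, Theorem \ref{thm:main}, and its consequences are proved in Section \ref{sec:gap}.

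\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Symmetrizers and Spectral Gaps}

For a finite set $A$, write $\SG_A$ for its symmetric group. All representations are real and finite-dimensional and carry an invariant inner product. The \defn{symmetrizer} $s_A$ acts as the orthogonal projection onto the vectors fixed by $\SG_A$.

Let $\Omega$ be a set of size $n$, and write $S^\rho$ for the Specht module of $\SG_\Omega$ indexed by a partition $\rho$ of $n$. The \defn{spectral gap} of the Laplacian of a symmetric random walk on $\SG_\Omega$ is its least eigenvalue on the modules $S^\rho$ with $\rho\neq(n)$. The \defn{one-card gap} is its least eigenvalue on $S^{(n-1,1)}$, the space of functions on $\Omega$ with sum zero.

\subsection{Pile Shuffles}

Let $V$ be a set of size $p\geq2$, and let $\{I_x:x\in V\}$ be a set partition of $\Omega$. We call $I_x$ a \defn{pile} and write $t_x=|I_x|$. Set
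\[s=\prod_{x\in V}s_{I_x},\qquad s_{xy}=s_{I_x\cup I_y}.\]
The idempotent $s$ averages over the Young subgroup $\prod_x\SG_{I_x}$. A vector $f$ is \defn{pile-invariant} if $sf=f$.

Given rates $w_{xy}=w_{yx}\geq0$, the \defn{pile shuffle} has Laplacian
\[\LL_w=\sum_{\{x,y\}}w_{xy}(1-s_{xy}).\]
Here and below, a sum over $\{x,y\}$ runs over unordered pairs of distinct elements. Define the \defn{conductances} $c_{xy}$ and the number $\gamma(w)$ by
\begin{equation}\label{eq:gamma}
c_{xy}=\frac{t_xt_y}{t_x+t_y}\,w_{xy},\qquad
\gamma(w)=\min_{v}\frac{\sum_{\{x,y\}}c_{xy}(v_x-v_y)^2}{\min_{a\in\R}\sum_xt_x(v_x-a)^2},
\end{equation}
where $v$ runs over the nonconstant vectors in $\R^V$. The function $f$ on $\Omega$ which equals $v_x$ on $I_x$ satisfies
\[\ip{f}{\LL_wf}=\sum_{\{x,y\}}c_{xy}(v_x-v_y)^2.\]
Hence $\gamma(w)$ is the least eigenvalue of $\LL_w$ on the pile-invariant vectors of $S^{(n-1,1)}$.

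For nonnegative weights $a_{xy}$ on the pairs of a finite set, write $\lambda(a)$ for the minimum of $\sum_{\{x,y\}}a_{xy}(v_x-v_y)^2$ over unit vectors $v$ with sum zero. This is the second smallest eigenvalue of the graph Laplacian. When all piles have the same size, Equation \eqref{eq:gamma} gives
\begin{equation}\label{eq:half}
\gamma(w)=\tfrac12\lambda(w).
\end{equation}

\begin{exam}\label{ex:two}
If $V=\{x,y\}$, then $\LL_w=w_{xy}(1-s_\Omega)$. This element acts as the scalar $w_{xy}=\gamma(w)$ on every nontrivial irreducible representation, whatever the sizes of the two piles.
\end{exam}

\subsection{Two-Row Specht Modules}

We use the following standard facts (see \cite{James,Sagan}). For $1\leq j\leq n/2$, the module $S^{(n-j,j)}$ is the space of functions $f$ on the $j$-subsets of $\Omega$ such that
\begin{equation}\label{eq:harmonic}
\sum_{i\notin T}f(T\cup\{i\})=0\quad\text{for every $(j-1)$-subset $T$}.
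\end{equation}
If $I\subseteq\Omega$ and $|I|\leq n/2$, then Young's rule says that the vectors of $S^\rho$ fixed by $\SG_I\times\SG_{\Omega\setminus I}$ form a line when $\rho=(n-j,j)$ with $0\leq j\leq|I|$, and are zero otherwise. By the branching rule, each constituent of the restriction of $S^{(n-j,j)}$ to $\SG_{n'}$ has the form $S^{(n'-i,i)}$ with $i\leq j$.

\subsection{The Interchange Process}

The next theorem is stated in \cite{CLR} for the regular representation, which contains every irreducible one.

\begin{theorem}[{\cite[Theorems 1.1 and 2.3]{CLR}}]\label{thm:CLR}
Let $X$ be a finite set with at least two elements and with weights $a_{xy}\geq0$ on its pairs. For a vector $f$ in a representation of $\SG_X$, write $d_{xy}=\ip{f}{f-(x\,y)f}$.
\begin{enumerate}
    \item We have $\sum_{\{x,y\}}a_{xy}d_{xy}\geq\lambda(a)\ip{f}{f-s_Xf}$.
    \item If $o\in X$ and $a_o=\sum_{x\neq o}a_{ox}>0$, then
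    \[\sum_{x\neq o}a_{ox}d_{ox}\geq\sum_{\{x,y\}\not\ni o}\frac{a_{ox}a_{oy}}{a_o}\,d_{xy}.\]
\end{enumerate}
\end{theorem}

\subsection{Homogeneous Polynomials}

A homogeneous polynomial $\Phi$ of degree $j$ on a Euclidean space is the restriction to the diagonal of a unique symmetric $j$-linear form. We write $\Phi[\phi^{j-i},u^i]$ for the value of this form on $j-i$ copies of $\phi$ and $i$ copies of $u$.

\begin{theorem}[Banach \cite{Banach}]\label{thm:Banach}
If $|\Phi(\theta)|\leq1$ for all unit vectors $\theta$, then the associated symmetric form has absolute value at most $1$ on all $j$-tuples of unit vectors.
\end{theorem}

\section{Averaging Over the Young Subgroup}\label{sec:average}

We first check that only pile-invariant vectors need to be considered.

\begin{lemma}\label{lem:invariant}
The element $\LL_w$ commutes with $s$, and every vector $f$ with $sf=0$ satisfies $\ip{f}{\LL_wf}\geq\gamma(w)\norm{f}^2$.
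\end{lemma}

\begin{proof}
Each pile is either contained in $I_y\cup I_z$ or disjoint from it. The projections $s_{I_x}$ therefore commute with one another and with $\LL_w$. Decomposing into their joint eigenspaces, we may assume that $s_{I_x}f=0$ for some $x$. Then $s_{xy}f=0$ for every $y\neq x$, so $\ip{f}{\LL_wf}\geq\sum_{y\neq x}w_{xy}\norm{f}^2$. On the other hand, taking the indicator vector of $x$ in Equation \eqref{eq:gamma} gives
\[\gamma(w)\leq\sum_{y\neq x}w_{xy}\,\frac{t_y}{t_x+t_y}\cdot\frac{n}{n-t_x}\leq\sum_{y\neq x}w_{xy},\]
because $t_y\leq n-t_x$.
\end{proof}

For the rest of this section, all piles have size $t$. We take $\Omega=V\times\{1,\dots,t\}$ and $I_x=\{x\}\times\{1,\dots,t\}$.

\begin{defi}
For $0\leq k\leq t$, the \defn{$k$-packet} of a pile consists of its first $k$ positions. Let $\iota_k:\SG_V\to\SG_\Omega$ be the homomorphism that permutes the $k$-packets:
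\[\iota_k(\sigma)(x,a)=\begin{cases}(\sigma(x),a)&a\leq k,\\(x,a)&a>k.\end{cases}\]
Let $\nu(k)=\binom tk^2/\binom{2t}t$, and set
\[\Pi_k=\frac1{p!}\sum_{\sigma\in\SG_V}\iota_k(\sigma),\qquad K=\sum_{k=0}^t\nu(k)\,s\,\Pi_k\,s.\]
\end{defi}

\begin{lemma}\label{lem:packets}
For distinct $x,y\in V$, we have
\[s\,s_{xy}\,s=\sum_{k=0}^t\nu(k)\,s\,\iota_k((x\,y))\,s.\]
\end{lemma}

\begin{proof}
The double coset of a permutation in $\SG_{I_x\cup I_y}$ with respect to $\SG_{I_x}\times\SG_{I_y}$ is determined by the number $k$ of elements of $I_x$ that it sends into $I_y$. The permutation $\iota_k((x\,y))$ represents this double coset. Under a uniform permutation, the image of $I_x$ is a uniform $t$-subset of $I_x\cup I_y$, so the double coset has probability $\nu(k)$.
\end{proof}

\begin{exam}
Let $I_x=\{1,2\}$ and $I_y=\{3,4\}$. Then the lemma reads
\[s\,s_{xy}\,s=\tfrac16\,s+\tfrac46\,s\,(1\,3)\,s+\tfrac16\,s\,(1\,3)(2\,4)\,s.\]
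\end{exam}

The distribution $\nu$ is the same for every pair of piles. On pile-invariant vectors, the quadratic form of $\LL_w$ is thus a mixture of quadratic forms of interchange processes on one and the same graph. This gives a lower bound in which the graph enters only through $\gamma(w)$.

\begin{lemma}\label{lem:meanfield}
If all piles have size $t$ and $f$ is pile-invariant, then
\[\ip{f}{\LL_wf}\geq2\gamma(w)\ip{f}{f-Kf}.\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:packets}, and then apply Theorem \ref{thm:CLR}(1) to the action of $\SG_V$ through each $\iota_k$:
\begin{align*}
\ip{f}{\LL_wf}&=\sum_k\nu(k)\sum_{\{x,y\}}w_{xy}\ip{f}{f-\iota_k((x\,y))f}\\
&\geq\lambda(w)\sum_k\nu(k)\ip{f}{f-\Pi_kf}.
\end{align*}
The result follows from Equation \eqref{eq:half}.
\end{proof}

\section{An Octopus Inequality for Piles}\label{sec:octopus}

In this section, $p\geq3$ and the piles may have different sizes. Fix $o\in V$ such that $c_o=\sum_{x\neq o}c_{ox}>0$. Write $V'=V\setminus\{o\}$ and $\Omega'=\Omega\setminus I_o$.

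\begin{defi}
The \defn{reduced rates} $w'$ on the pairs of $V'$ are those with conductances
\[c'_{xy}=c_{xy}+\frac{c_{ox}c_{oy}}{c_o}.\]
\end{defi}

This is the reduction of electrical networks used in \cite{CLR}, and the following lemma is proved as it is there.

\begin{lemma}\label{lem:reduction}
We have $\gamma(w')\geq\gamma(w)$.
\end{lemma}

\begin{proof}
Extend a nonconstant vector $v\in\R^{V'}$ to $V$ by $v_o=\sum_xc_{ox}v_x/c_o$. Then
\[\sum_{x\in V'}c_{ox}(v_o-v_x)^2=\sum_{\{x,y\}\subseteq V'}\frac{c_{ox}c_{oy}}{c_o}(v_x-v_y)^2.\]
The extension therefore has the same numerator in Equation \eqref{eq:gamma} for $w$ as $v$ has for $w'$, and its denominator is at least as large.
\end{proof}

\begin{theorem}\label{thm:octopus}
Suppose that all piles have the same size, or that $t_o=1$. Then every pile-invariant vector $f$ satisfies
\[\ip{f}{\LL_wf}\geq\ip{f}{\LL_{w'}f}.\]
\end{theorem}

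\begin{proof}
Set
\[D_{xy}=\frac{t_x+t_y}{t_xt_y}\ip{f}{f-s_{xy}f},\]
so that $\ip{f}{\LL_wf}=\sum_{\{x,y\}}c_{xy}D_{xy}$. We need to show that
\begin{equation}\label{eq:octopus}
\sum_{x\in V'}c_{ox}D_{ox}\geq\sum_{\{x,y\}\subseteq V'}\frac{c_{ox}c_{oy}}{c_o}D_{xy}.
\end{equation}

If all piles have size $t$, then Lemma \ref{lem:packets} gives
\[D_{xy}=\frac2t\sum_k\nu(k)\ip{f}{f-\iota_k((x\,y))f}.\]
Applying Theorem \ref{thm:CLR}(2) to the action through each $\iota_k$ and summing over $k$ proves \eqref{eq:octopus}.

Now suppose that $t_o=1$, and also write $o$ for the element of $I_o$. Because $f$ is pile-invariant, the number $d_{xy}=\ip{f}{f-(i\,i')f}$ does not depend on the choice of $i\in I_x$ and $i'\in I_y$, and transpositions within a pile fix $f$. The complete graph on $m$ vertices with unit weights has $\lambda=m$. Theorem \ref{thm:CLR}(1) on $I_x\cup I_y$ therefore gives
\[t_xt_yd_{xy}\geq(t_x+t_y)\ip{f}{f-s_{xy}f},\]
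which says that $d_{xy}\geq D_{xy}$. The coset decomposition
\[s_{ox}=\frac1{t_x+1}\Bigl(1+\sum_{i\in I_x}(o\,i)\Bigr)s_{I_x}\]
shows that $d_{ox}=D_{ox}$. Finally, apply Theorem \ref{thm:CLR}(2) on $\Omega$ with $a_{oi}=c_{ox}/t_x$ for $i\in I_x$. This yields \eqref{eq:octopus} with $d$ in place of $D$, and the two comparisons finish the proof.
\end{proof}

\begin{rema}
The case $t_o=1$ is close to the inequalities for disjoint sets in \cite{AKP}. When a single position is removed, $S^{(n-1,1)}$ is the only nontrivial module whose restriction contains a fixed vector, and this is what closes the induction in \cite{CLR}. When a pile of size $t$ is removed, the modules $S^{(n-j,j)}$ with $2\leq j\leq t$ also escape the induction. They are the subject of the next two sections.
\end{rema}

\section{Two and Three Cards}\label{sec:few}

In this section, all piles have size $t$. In view of Lemma \ref{lem:meanfield}, we want to bound the eigenvalues of $K$ by $1/2$. We do so by showing that an eigenvector with a larger eigenvalue would be symmetric in the piles, which determines it up to a scalar.

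\begin{lemma}\label{lem:K}
Let $p\geq2$ and $1\leq j\leq\min\{3,t\}$. Every eigenvalue of $K$ on $S^{(n-j,j)}$ is at most $1/2$.
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=2$, then Lemma \ref{lem:packets} gives $K=(s+s_\Omega)/2$, and $s_\Omega$ acts as zero.

Let $p\geq3$, choose $o\in V$, and define $\Pi_k'$ and $K'$ using the piles in $V'=V\setminus\{o\}$. The range of the projection $\Pi_k$ is contained in that of $\Pi'_k$. By the branching rule and the inductive hypothesis, every pile-invariant $f\in S^{(n-j,j)}$ satisfies
\begin{equation}\label{eq:defect}
\ip{f}{Kf}\leq\ip{f}{K'f}\leq\tfrac12\norm{f}^2+\tfrac12\norm{s_{\Omega'}f}^2.
\end{equation}
Let $U$ be the sum of the eigenspaces of $K$ with eigenvalue greater than $1/2$. Its vectors are pile-invariant, and \eqref{eq:defect} shows that $s_{\Omega'}$ is injective on $U$. The image is fixed by $\SG_{I_o}\times\SG_{\Omega'}$, so $\dim U\leq1$ by Young's rule.

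Suppose that $U$ is spanned by a nonzero vector $f$ with eigenvalue $\omega>1/2$. Conjugation by $\iota_t(\sigma)$ fixes $s$ and each $\Pi_k$, so the group $\iota_t(\SG_V)$ acts on $U$ by the trivial character or by the sign character. The exchange of two piles in $V'$ belongs to $\SG_{\Omega'}$, and $s_{\Omega'}f\neq0$, so the character is trivial. Hence $f(T)$ depends only on the partition of $j$ formed by the numbers $|T\cap I_x|$. We write $f_\mu$ for the value of $f$ at the partition $\mu$.

If $j=1$, then $f$ is constant, so $f=0$ by \eqref{eq:harmonic}. For $j=2,3$, we evaluate $Kf$ on a subset $T$ of a pile $I_x$. The value is the expectation of $f$ after the following move: replace $T$ by a uniform $j$-subset of $I_x$, draw $k$ from $\nu$, and apply $\iota_k(\sigma)$ for a uniform $\sigma\in\SG_V$. The probability that the subset lies entirely inside or entirely outside the $k$-packet is
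\[\alpha_j=2\sum_k\nu(k)\frac{\binom kj}{\binom tj}=2\,\frac{\binom tj}{\binom{2t}j}.\]
The resulting set meets exactly two piles if the packet splits it and $\sigma(x)\neq x$, and otherwise it lies in one pile. The first outcome has probability $(1-\alpha_j)(1-1/p)$.

For $j=2$, Equation \eqref{eq:harmonic} reads $(t-1)f_{(2)}+(n-t)f_{(1,1)}=0$. We can thus normalize $f_{(2)}=1$. Because $\alpha_2=(t-1)/(2t-1)$, we get
\[1-\omega=\frac{t}{2t-1}\cdot\frac{p-1}{p}\cdot\Bigl(1+\frac{t-1}{t(p-1)}\Bigr)=\frac{pt-1}{p(2t-1)}\geq\frac12.\]

For $j=3$, Equation \eqref{eq:harmonic} reads
\[(t-2)f_{(3)}+(n-t)f_{(2,1)}=0,\qquad2(t-1)f_{(2,1)}+(n-2t)f_{(1,1,1)}=0.\]
We can thus normalize $f_{(3)}=1$, and then $f_{(2,1)}<0$. Because $\alpha_3=(t-2)/(4t-2)<1/4$ and $p\geq3$, we get
\[1-\omega=(1-\alpha_3)\Bigl(1-\frac1p\Bigr)\bigl(1-f_{(2,1)}\bigr)>\frac34\cdot\frac23=\frac12.\]
Each case contradicts the choice of $f$, so $U=0$.
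\end{proof}

Lemma \ref{lem:meanfield} and Lemma \ref{lem:K} together give the following.

\begin{prop}\label{prop:few}
If all piles have size $t$ and $1\leq j\leq\min\{3,t\}$, then every pile-invariant $f\in S^{(n-j,j)}$ satisfies $\ip{f}{\LL_wf}\geq\gamma(w)\norm{f}^2$.
\end{prop}

\begin{exam}\label{ex:tight}
Let $t\geq2$ and let all rates equal $1$, so that $\gamma(w)=p/2$. Two cards in the same pile are separated at rate $(p-1)t/(2t-1)$. The vector of $S^{(n-2,2)}$ which is pile-invariant and symmetric in the piles is therefore an eigenvector of $\LL_w$ with eigenvalue
\[\frac{pt-1}{2t-1}=\gamma(w)\Bigl(1+\frac{p-2}{p(2t-1)}\Bigr).\]
For $j=2$, the bound in Proposition \ref{prop:few} is thus asymptotically attained as $t$ grows.
\end{exam}

\section{Four or More Cards}\label{sec:many}

In this section, there are $p\geq3$ piles of size $t$. Write $\R^V_0$ for the Euclidean space of vectors in $\R^V$ with sum zero, and set
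\[\beta=1-\frac2p\in\Bigl[\frac13,1\Bigr),\qquad\xi_*=\frac1{1+\beta}=\frac{p}{2(p-1)}.\]
We will encode an eigenvector as a polynomial on $\R_0^V$ and examine the eigenvalue equation at a point where this polynomial is largest. The encoding is a discrete analogue of the hidden model used in \cite{CQS}. Here the resulting formula has alternating signs, and we need to estimate its terms.

\begin{defi}
For $f\in S^{(n-j,j)}$, define a polynomial on $\R^V$ by
\[\Phi_f(\theta)=\sum_Tf(T)\prod_{(x,a)\in T}\theta_x.\]
\end{defi}

The polynomial $\Phi_f$ is homogeneous of degree $j$. Equation \eqref{eq:harmonic} gives $\sum_x\partial_x\Phi_f=0$, so neither $\Phi_f$ nor its symmetric form changes when a constant vector is added to an argument. If $f$ is pile-invariant, then $f$ takes the same value on all sets $T$ that contribute a given monomial. In that case $f\neq0$ implies $\Phi_f\neq0$.

\begin{lemma}\label{lem:expansion}
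Let $1\leq j\leq t$, and let $f\in S^{(n-j,j)}$ be pile-invariant with $|\Phi_f|\leq1$ on the unit sphere of $\R_0^V$. For a unit vector $\theta\in\R_0^V$ and distinct $x,y\in V$, put $\xi=(\theta_x-\theta_y)^2/2$. Then $0\leq\xi\leq1$ and $|\Phi_{s_{xy}f}(\theta)|\leq R(\xi)$, where
\[R(\xi)=\sum_{i=0}^{\lfloor j/2\rfloor}\binom{j/2}{i}\left(\prod_{l=1}^i\frac{j-2l+1}{2t-2l+1}\right)(\beta\xi)^i(1-\xi)^{j/2-i}.\]
\end{lemma}

\begin{proof}
Write $\theta_x=m+\delta$ and $\theta_y=m-\delta$. Let $\phi$ be obtained from $\theta$ by replacing both of these coordinates with $m$, and let $u$ be the indicator vector of $\{x,y\}$. Then $\xi=2\delta^2$, and $\phi\in\R_0^V$ has squared norm $1-\xi$. The projection of $u$ to $\R_0^V$ has squared norm $2\beta$.

In the polynomial $\sum_T(s_{xy}f)(T)\prod_{h\in T}z_h$, give the variables outside $I_x\cup I_y$ the values prescribed by $\theta$. What remains is symmetric and multiaffine in $2t$ variables, so it has the form
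\[\sum_iG_i\,e_i(z_h-m:h\in I_x\cup I_y),\]
where $e_i$ is the elementary symmetric polynomial. When these $2t$ variables all equal $m+\zeta$, averaging over $\SG_{I_x\cup I_y}$ has no effect, and the value is $\Phi_f(\phi+\zeta u)$. Comparing coefficients of $\zeta^i$ gives $G_i=0$ for $i>j$ and
\[\binom{2t}{i}G_i=\binom ji\Phi_f[\phi^{j-i},u^i]\quad\text{for }i\leq j.\]
At $\theta$, half of the numbers $z_h-m$ equal $\delta$ and the other half equal $-\delta$, so the $e_i$ have generating function $(1-\delta^2\zeta^2)^t$. Hence
\[\Phi_{s_{xy}f}(\theta)=\sum_{i=0}^{\lfloor j/2\rfloor}(-1)^i\,\frac{\binom ti\binom j{2i}}{\binom{2t}{2i}}\,\delta^{2i}\,\Phi_f[\phi^{j-2i},u^{2i}].\]
By Theorem \ref{thm:Banach}, we have $\delta^{2i}|\Phi_f[\phi^{j-2i},u^{2i}]|\leq(\beta\xi)^i(1-\xi)^{j/2-i}$. The lemma now follows from the identities
\[\frac{\binom ti}{\binom{2t}{2i}}=\prod_{l=1}^i\frac{2l-1}{2t-2l+1},\qquad\binom j{2i}\prod_{l=1}^i(2l-1)=\binom{j/2}i\prod_{l=1}^i(j-2l+1).\qedhere\]
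\end{proof}

If $1-R(\xi)\geq\xi$ held for all $\xi$, then $\theta$ itself could be used as a test vector for $\gamma(w)$. This inequality fails near $\xi=1$. We therefore pass to a different test vector by an embedding that goes back to Schoenberg \cite{Schoenberg}.

\begin{defi}
A function $\psi$ is \defn{admissible} if $\psi(\xi_*)\geq\xi_*$ and
\[\psi(\xi)=\int(1-e^{-r\xi})\,d\pi(r)\]
for a finite positive measure $\pi$ on $(0,\infty)$.
\end{defi}

\begin{lemma}\label{lem:admissible}
If $4\leq j\leq t$, then there is an admissible function $\psi$ with $1-R\geq\psi$ on $[0,1]$.
\end{lemma}

\begin{proof}
First let $j=4$. Because $t\geq4$ and $\beta\leq1$, we have
\[R(\xi)\leq(1-\xi)^2+\tfrac67\xi(1-\xi)+\tfrac3{35}\beta\xi^2.\]
We also have $1-3\beta/35\geq8/(8+\beta)$. The inequality between the weighted arithmetic and harmonic means then gives
\[1-R(\xi)\geq\xi\Bigl(\frac87(1-\xi)+\frac8{8+\beta}\,\xi\Bigr)\geq\frac{8\xi}{7+(1+\beta)\xi}.\]
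Take $\psi$ to be the last expression. It satisfies $\psi(\xi_*)=\xi_*$, and it has the required integral form because $\xi/(b+\xi)=\int_0^\infty(1-e^{-r\xi})be^{-br}\,dr$ for $b>0$.

Now let $j\geq5$ and set $\varepsilon=(j-1)/(2j-1)$. Each fraction in the product defining $R$ lies between $0$ and $\varepsilon$. For $z\geq0$, we have
\[\sum_{i=0}^{\lfloor j/2\rfloor}\binom{j/2}iz^i\leq(1+z)^{j/2}.\]
This is an equality for even $j$, and for odd $j$ it follows from Taylor's theorem because the next derivative is positive. Hence
\[R(\xi)\leq(1-\xi+\varepsilon\beta\xi)^{j/2}\leq e^{-\kappa\xi},\qquad\kappa=\frac j2(1-\varepsilon\beta).\]
Take $\psi(\xi)=1-e^{-\kappa\xi}$. The condition $\psi(\xi_*)\geq\xi_*$ is equivalent to
\[\kappa\geq h(\beta),\qquad h(\beta)=(1+\beta)\log(1+1/\beta).\]
We have $\kappa\geq\frac52-\frac{10}9\beta$. Indeed, this is an equality for $j=5$, and $\kappa\geq3-\frac32\beta$ for $j\geq6$. The function $h$ is convex, since $h''(\beta)=1/(\beta^2(1+\beta))$. It is therefore enough to compare $h$ with this linear function at the ends of $[1/3,1]$, where
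\[h(1/3)=\tfrac43\log4<1.85<\tfrac{115}{54},\qquad h(1)=2\log2<1.387<\tfrac{25}{18}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:embedding}
Let $\psi$ be admissible, let $\theta\in\R_0^V$ be a unit vector, and put $\xi_{xy}=(\theta_x-\theta_y)^2/2$. Then
\[\sum_{\{x,y\}}w_{xy}\psi(\xi_{xy})\geq\gamma(w).\]
\end{lemma}

\begin{proof}
For each $r>0$, the Gaussian matrix $(e^{-r\xi_{xy}})_{x,y\in V}$ is positive semidefinite. Its integral against $\pi$ is thus the Gram matrix of vectors $v_x$ with $\norm{v_x-v_y}^2=2\psi(\xi_{xy})$. Write $\bar v$ for their average. Applying Equation \eqref{eq:half} to each coordinate gives
\begin{equation}\label{eq:embed}
\sum_{\{x,y\}}w_{xy}\psi(\xi_{xy})\geq\gamma(w)\sum_x\norm{v_x-\bar v}^2=\gamma(w)\,\frac2p\sum_{\{x,y\}}\psi(\xi_{xy}).
\end{equation}

To bound the last sum, we first bound the fourth moment of $\theta$. Let $Q$ be the matrix of the orthogonal projection onto $\R^V_0$, and let $X=\theta\theta^{\mathsf T}-Q/(p-1)$. The diagonal of $X$ is the vector $d$ with $d_x=\theta_x^2-1/p$, which has sum zero. In the Frobenius norm, $\norm{X}^2=(p-2)/(p-1)$ and $\norm{Q\diag(d)Q}^2=\beta\norm{d}^2$. Because $\norm{d}^2=\ip{X}{Q\diag(d)Q}$, the Cauchy--Schwarz inequality gives
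\[\sum_x\theta_x^4=\frac1p+\norm{d}^2\leq\frac1p+\frac{(p-2)^2}{p(p-1)}.\]
Expanding the powers of $\theta_x-\theta_y$, we obtain
\[\frac2p\sum_{\{x,y\}}\xi_{xy}=1,\qquad\frac2p\sum_{\{x,y\}}\xi_{xy}^2=\frac{p\sum_x\theta_x^4+3}{2p}\leq\xi_*.\]

The function $\psi(\xi)/\xi=\int\int_0^re^{-q\xi}\,dq\,d\pi(r)$ is convex and decreasing for $\xi>0$. Jensen's inequality with the weights $2\xi_{xy}/p$ now gives
\[\frac2p\sum_{\{x,y\}}\psi(\xi_{xy})\geq\frac{\psi(\xi_*)}{\xi_*}\geq1,\]
and the lemma follows from \eqref{eq:embed}.
\end{proof}

\begin{prop}\label{prop:many}
If there are $p\geq3$ piles of size $t$ and $4\leq j\leq t$, then every pile-invariant $f\in S^{(n-j,j)}$ satisfies $\ip{f}{\LL_wf}\geq\gamma(w)\norm{f}^2$.
\end{prop}

\begin{proof}
It suffices to consider a pile-invariant eigenvector $f$ of $\LL_w$, say with eigenvalue $\mu$. The polynomial $\Phi_f$ is nonzero on $\R^V_0$. We rescale $f$ so that the maximum of $|\Phi_f|$ on the unit sphere is $1$ and is attained at a point $\theta$ with $\Phi_f(\theta)=1$. Then Lemmas \ref{lem:expansion}, \ref{lem:admissible}, and \ref{lem:embedding} give
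\[\mu=\Phi_{\LL_wf}(\theta)=\sum_{\{x,y\}}w_{xy}\bigl(1-\Phi_{s_{xy}f}(\theta)\bigr)\geq\sum_{\{x,y\}}w_{xy}\psi(\xi_{xy})\geq\gamma(w).\qedhere\]
\end{proof}

\section{The Spectral Gap}\label{sec:gap}

We can now assemble the preceding sections into an induction on the number of piles.

\begin{theorem}\label{thm:main}
Suppose that all piles with more than one card have the same size, or that there are at most two such piles. Then for all rates $w_{xy}\geq0$, the spectral gap of $\LL_w$ and its one-card gap are both equal to $\gamma(w)$. In particular, if all piles have the same size, then the spectral gap is $\lambda(w)/2$.
\end{theorem}

\begin{proof}
Because $\gamma(w)$ is an eigenvalue of $\LL_w$ on $S^{(n-1,1)}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\ip{f}{\LL_wf}\geq\gamma(w)\norm{f-s_\Omega f}^2
\end{equation}
in every representation. We use induction on $p$. The case $p=2$ is Example \ref{ex:two}, so let $p\geq3$. We may assume that $\gamma(w)>0$, that $f\in S^\rho$ with $\rho\neq(n)$, and, by Lemma \ref{lem:invariant}, that $f$ is pile-invariant.

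Choose a pile $I_o$ of least size. By our hypothesis, either $t_o=1$ or all piles have the same size, and the remaining piles satisfy the hypothesis as well. Also, $c_o>0$ because $\gamma(w)>0$. Theorem \ref{thm:octopus}, the inductive hypothesis, and Lemma \ref{lem:reduction} give
\[\ip{f}{\LL_wf}\geq\ip{f}{\LL_{w'}f}\geq\gamma(w)\norm{f-s_{\Omega'}f}^2.\]
The vector $s_{\Omega'}f$ is fixed by $\SG_{I_o}\times\SG_{\Omega'}$. By Young's rule, it is zero, and \eqref{eq:goal} follows, unless $\rho=(n-j,j)$ with $1\leq j\leq t_o$.

If $j=1$, then \eqref{eq:goal} holds by the definition of $\gamma(w)$. If $j\geq2$, then $t_o\geq2$, so all piles have the same size. In this case, \eqref{eq:goal} is Proposition \ref{prop:few} for $j\leq3$ and Proposition \ref{prop:many} for $j\geq4$.
\end{proof}

\begin{rema}
The theorem still holds if arbitrary subsets of single piles are added as further hyperedges. The new terms are positive semidefinite, so \eqref{eq:goal} persists, and they vanish on the pile-invariant eigenvector with eigenvalue $\gamma(w)$.
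\end{rema}

The uniform shuffle controls a larger class of rules. Suppose that each pair of piles, taken by itself, has a slowest mode that records which of the two piles holds a given card. Then the same is true of the whole network.

\begin{coro}
Let the piles be as in Theorem \ref{thm:main}. For each pair $\{x,y\}$, let $\LL_{xy}$ be the Laplacian of a symmetric random walk on $\SG_{I_x\cup I_y}$, with spectral gap $w_{xy}$. Suppose that the function equal to $t_y$ on $I_x$ and to $-t_x$ on $I_y$ is an eigenvector of $\LL_{xy}$ with eigenvalue $w_{xy}$. Then the spectral gap and the one-card gap of $\sum_{\{x,y\}}\LL_{xy}$ both equal $\gamma(w)$.
\end{coro}

\begin{proof}
Each difference $\LL_{xy}-w_{xy}(1-s_{xy})$ is positive semidefinite in every representation, and it annihilates the functions on $\Omega$ that are constant on piles. The first fact preserves \eqref{eq:goal}, and the second preserves the eigenvalue $\gamma(w)$ on $S^{(n-1,1)}$.
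\end{proof}

For our last consequence, consider the $p\times q$ tables $N$ of nonnegative integers with prescribed row and column sums. The \defn{Fisher--Yates distribution} gives $N$ a probability proportional to $1/\prod_{x,c}N_{xc}!$. The \defn{two-row Gibbs sampler} resamples rows $x$ and $y$ from this distribution, conditionally on the other rows, at rate $w_{xy}$.

\begin{coro}
If $p,q\geq2$, all row sums are equal, and all column sums are positive, then the spectral gap of the two-row Gibbs sampler is $\lambda(w)/2$.
\end{coro}

\begin{proof}
Give the cards $q$ colors, with multiplicities equal to the column sums, and let $N_{xc}$ be the number of cards of color $c$ in pile $x$. A uniformly shuffled deck produces the Fisher--Yates distribution, and the pile shuffle projects onto the two-row Gibbs sampler. The gap of the sampler is therefore at least $\lambda(w)/2$ by Theorem \ref{thm:main}.

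For the reverse inequality, let $v\in\R_0^V$ be an eigenvector of the graph Laplacian with eigenvalue $\lambda(w)$. An update at $\{x,y\}$ replaces each of $N_{x1}$ and $N_{y1}$, in expectation, by their average. Hence $\sum_xv_xN_{x1}$ is an eigenfunction with eigenvalue $\lambda(w)/2$. It is nonconstant, because exchanging a card of color $1$ in pile $x$ with a card of color $2$ in pile $y$ changes it by $v_y-v_x$.
\end{proof}

\begin{rema}
For piles of arbitrary sizes, the number of cards that a shuffle moves from $I_x$ to $I_y$ has a distribution that depends on the pair $\{x,y\}$. Lemma \ref{lem:packets} then no longer expresses all of the shuffles through a common family of actions of $\SG_V$. Caputo's conjecture predicts that Theorem \ref{thm:main} holds for all pile sizes, but we do not have a proof of this.
\end{rema}

\begin{thebibliography}{ACD+20}

\bibitem[ACD+20]{Legacy}
D.~Aldous, P.~Caputo, R.~Durrett, A.~E. Holroyd, P.~Jung, and A.~L. Puha.
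\newblock The life and mathematical legacy of Thomas M. Liggett.
\newblock arXiv:2008.03137, 2020.

\bibitem[AKP25]{AKP}
G.~Alon, G.~Kozma, and D.~Puder.
\newblock On the Aldous--Caputo spectral gap conjecture for block shuffles.
\newblock \emph{Math. Proc. Cambridge Philos. Soc.}, 2025.

\bibitem[Ban38]{Banach}
S.~Banach.
\newblock \"Uber homogene Polynome in $(L^2)$.
\newblock \emph{Studia Math.}, 7:36--44, 1938.

\bibitem[BC21]{BC}
A.~Bristiel and P.~Caputo.
\newblock Entropy inequalities for random walks and permutations.
\newblock arXiv:2109.06009, 2021.

\bibitem[Ces16]{Cesi}
F.~Cesi.
\newblock A few remarks on the octopus inequality and Aldous' spectral gap conjecture.
\newblock \emph{Comm. Algebra}, 44:279--302, 2016.

\bibitem[CLR10]{CLR}
P.~Caputo, T.~M. Liggett, and T.~Richthammer.
\newblock Proof of Aldous' spectral gap conjecture.
\newblock \emph{J. Amer. Math. Soc.}, 23:831--851, 2010.

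\bibitem[CQS26]{CQS}
P.~Caputo, M.~Quattropani, and F.~Sau.
\newblock Aldous' spectral gap phenomena in stochastic exchange models.
\newblock arXiv:2609.10450, 2026.

\bibitem[DS81]{DS}
P.~Diaconis and M.~Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock \emph{Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem[HJ96]{HJ}
S.~Handjani and D.~Jungreis.
\newblock Rate of convergence for shuffling cards by transpositions.
\newblock \emph{J. Theoret. Probab.}, 9:983--993, 1996.

\bibitem[Jam78]{James}
G.~D. James.
\newblock \emph{The Representation Theory of the Symmetric Groups}, volume 682 of \emph{Lecture Notes in Mathematics}.
\newblock Springer, 1978.

\bibitem[Sag01]{Sagan}
B.~E. Sagan.
\newblock \emph{The Symmetric Group}, volume 203 of \emph{Graduate Texts in Mathematics}.
\newblock Springer, second edition, 2001.

\bibitem[Sch38]{Schoenberg}
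I.~J. Schoenberg.
\newblock Metric spaces and completely monotone functions.
\newblock \emph{Ann. of Math.}, 39:811--841, 1938.

\end{thebibliography}

\end{document}
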